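\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathrm{Id}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Maximum of a Gaussian Random Field and Exact ($t$-)Spacing Test\\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aza\"is, Dalmao and De Castro found the law of the maximum of a Gaussian random field on a compact manifold, given its second maximum and the independent part of its Hessian. We give a short, self-contained proof under the same assumptions. It starts from the observation that the coefficient in the regression of the field on its gradient at a point is a local chart. In this chart the field is a random linear function plus an independent field, so the critical point equation can be solved for the random slope. One change of variables then gives the joint law of the maximum, its location and the whole residual field. No Kac--Rice theorem is assumed, and the singularity in the definition of the second maximum plays no role. The uniqueness of the maximiser and the exactness of the spacing and $t$-spacing tests follow from the same identity.
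\end{abstract}

\section{Introduction}

\subsection{The two maxima and the spacing test}

Let $M$ be a compact $\C^2$ Riemannian manifold of dimension $d\ge1$, without boundary, and let $X$ be a real Gaussian random field on $M$ with covariance function $c$. We work under the null hypothesis of \citet{ADD}, where the observed field is
\[
Z=\sigma X,\qquad \sigma>0 .
\]
Let $t_1$ be the maximiser of $Z$ and put $\Lambda_2(t):=\Var[\nabla X(t)]$. The maximum, the second maximum and the independent part of the Hessian are
\begin{equation}\label{e:stats}
\begin{gathered}
\lambda_1:=Z(t_1),\qquad
\lambda_2:=\sup_{s\ne t_1}\frac{Z(s)-\lambda_1c(s,t_1)}{1-c(s,t_1)},\\
\Omega:=\Lambda_2^{-1/2}(t_1)\big(\nabla^2Z(t_1)+\lambda_1\Lambda_2(t_1)\big)\Lambda_2^{-1/2}(t_1),
\end{gathered}
\end{equation}
with matrices written in a fixed Borel orthonormal frame. The main theorem of \citet{ADD} says that, given $(\lambda_2,\Omega)$, the density of $\lambda_1$ is proportional to
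\[
\det(\ell\,\I-\Omega)\,\varphi(\ell/\sigma)\,\ind\{\ell\ge\lambda_2\},
\]
where $\varphi$ is the density of $N(0,1)$. The corresponding tail probability is the $p$-value of their spacing test. Its Studentized form is the $t$-spacing test.

\subsection{The conditions on the random field}

Our hypotheses are those of \citet{ADD}, denoted together by $(\mathbf A_{1\text{-}4})$:
\begin{itemize}
\item[$(\mathbf A_1)$] almost every path of $X$ is of class $\C^2$;
\item[$(\mathbf A_2)$] each $X(t)$ has mean $0$ and variance $1$;
\item[$(\mathbf A_3)$] $c(s,t)<1$ whenever $s\ne t$;
\item[$(\mathbf A_4)$] each $\Lambda_2(t)$ is invertible.
\end{itemize}
The Karhunen--Lo\`eve expansion may be infinite, and the law of the Hessian may be degenerate.

\subsection{Contributions and outline}

\subsubsection*{Main contributions}
Theorems~\ref{t:law}, \ref{t:spacing} and~\ref{t:student} below are the three theorems of \citet{ADD}; our contribution is the proof. The original argument uses Tsirelson's theorem for the uniqueness of $t_1$, an analysis of the quotient in \eqref{e:stats} near its pole, and a truncation and monotone approximation of $\lambda_2$. It then applies the weighted Kac--Rice formula of \citet{AAL}. That formula in turn rests on Bulinskaya-type lemmas, on the stability of zeros under $\C^1$ perturbations and on a tapering argument, which serve to pass from almost every level to the level~$0$. None of these steps is needed here.
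\begin{itemize}
\item[(C1)] \textbf{A chart in which the level is random.} Locally, and in suitable coordinates, $X(t)=Y(t)+\langle\xi,t\rangle$, where $\xi$ is a non-degenerate Gaussian vector independent of $Y$. Critical points solve $-Y'(t)=\xi$. Taking the expectation in $\xi$ is an integration over the level, so no particular level has to be examined (Proposition~\ref{p:change}).
\item[(C2)] \textbf{One identity for all the results.} The change of variables accepts any Borel function of the path. It gives the joint law \eqref{e:master}, from which we read the uniqueness of $t_1$, the conditional law of $\lambda_1$ and the exactness of both tests.
\end{itemize}
Besides Gaussian regression, the inverse function theorem and standard measure theory, we use only the deterministic change of variables formula with multiplicities, or area formula \citep[3.2.5]{Federer}. If $U\subset\R^d$ is open, $h:U\to\R^d$ is $\C^1$ and $w:U\to[0,\infty]$ is Borel, then
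\begin{equation}\label{e:area}
\int_{\R^d}\ \sum_{t\in U:\,h(t)=x}w(t)\dd x=\int_Uw(t)\,|\det h'(t)|\dd t .
\end{equation}

\subsubsection*{Outline}
Section~\ref{s:max} proves the main theorem. Sections~\ref{s:known} and~\ref{s:unknown} derive the two tests, and Section~\ref{s:example} displays the chart in the tensor model. Appendix~\ref{a:routine} checks differentiability and measurability.

\subsection{Related works}

The description of a global maximiser through a normalised regression remainder (Lemma~\ref{l:select}) goes back to \citet{AW} and \citet{TTA}. The pivot with a determinant weight is due to \citet{TLT} for fields with a finite expansion, and \citet{ADM} treated the super-resolution model, with known and unknown variance. We keep this part of the reasoning, as well as the variance estimator and the radial integration of \citet{ADD}. The recent papers \citet{ADDa,ADDb} study tail probabilities and power in the tensor model, again by means of a weighted Kac--Rice formula.

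Proposition~\ref{p:change} is itself an identity of Kac--Rice type, and we do not claim its statement as new. Measurable weights are treated by \citet[Theorem~29]{Stecconi}, under transversality and continuity hypotheses. Quoting such a result shortens the original argument, but its proof still contains the passage from almost every level to a given one. For finite-dimensional spaces of functions, direct proofs by the coarea formula are classical; see \citet[Appendix~C]{Letendre} and the references there.

Two earlier ideas are close to our proof. Freezing all but finitely many Gaussian coordinates is the stratification method \citep{DLS}, which also appears in the notes of \citet{Tsirelson} on the one-dimensional Rice formula. Solving the first-order condition for an independent linear term is the device used by \citet{THPMBT} for randomised convex programs, where the statistician adds that term to the objective. Our observation is that, in the right chart, a field satisfying $(\mathbf A_4)$ already contains such a term. We know of no earlier proof of the theorem along these lines.

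\section{The maximum of a Gaussian random field given its remainder}\label{s:max}

\subsection{The Gaussian regressions}

We view $X$ as a random element of $\C^2(M)$. Primes denote derivatives in a chart. Let $\Lambda(t)$ and $p_t$ be the variance matrix and the density of $X'(t)$, and put
\[
c_t(s):=c(s,t),\qquad b_t(s):=\Lambda(t)^{-1}\,\E[X(s)X'(t)]\in\R^d,\qquad s\in M .
\]
These are $\C^2$ functions of $s$. Differentiating $\E[X(t)^2]=1$ twice gives $\E[X(t)X'(t)]=0$ and $\E[X(t)X''(t)]=-\Lambda(t)$. Hence
\begin{equation}\label{e:jets}
c_t(t)=1,\quad c_t'(t)=0,\quad c_t''(t)=-\Lambda(t),\qquad b_t(t)=0,\quad b_t'(t)=\I .
\end{equation}
The remainders of the regressions of $X$ on $X'(t)$ and on $(X(t),X'(t))$ are
\begin{equation}\label{e:remainders}
P_tX:=X-\langle X'(t),b_t\rangle,\qquad V_t:=P_tX-X(t)\,c_t .
\end{equation}
They do not depend on the chart. For fixed $t$, the field $P_tX$ is independent of $X'(t)$, and $V_t$ is independent of $X(t)$. By \eqref{e:jets}, the pair $(t,V_t)$ lies in
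\[
\N:=\{(t,v)\in M\times\C^2(M):\ v(t)=0,\ v'(t)=0\}.
\]

\subsection{The second maximum as a threshold}

For $(t,v)\in\N$, define
\[
L(t,v):=\sup_{s\ne t}\frac{v(s)}{1-c(s,t)}\in(-\infty,+\infty],\qquad
R(t,v):=\Lambda_2^{-1/2}(t)\,\nabla^2v(t)\,\Lambda_2^{-1/2}(t).
\]
At a critical point $t$ of $X$ we have $X=X(t)c_t+V_t$. So \eqref{e:stats} reads
\begin{equation}\label{e:LR}
\lambda_2=\sigma L(t_1,V_{t_1}),\qquad \Omega=\sigma R(t_1,V_{t_1}).
\end{equation}
In the notation of \citet{ADD}, $X^{|t}=V_t/(1-c_t)$ and $\tilde R(t)=\nabla^2V_t(t)$.

\begin{lemma}\label{l:select}
Let $(t,v)\in\N$, $\ell\in\R$ and $f=\ell c_t+v$. Then $t$ maximises $f$ if and only if $\ell\ge L(t,v)$, and in that case
\[
|\det f''(t)|=\det\Lambda(t)\,\det\big(\ell\,\I-R(t,v)\big).
\]
If $\ell>L(t,v)$, then $f$ has no other maximiser.
\end{lemma}

\begin{proof}
The claims on maximisers follow from $f(t)-f(s)=\ell\,(1-c(s,t))-v(s)$ and $(\mathbf A_3)$. At a maximiser, $-f''(t)=\ell\Lambda(t)-v''(t)$ is positive semi-definite, so its determinant is $|\det f''(t)|$. The ratio of this determinant to $\det\Lambda(t)$ is the same in every basis of the tangent space, and equals $\det(\ell\,\I-R(t,v))$.
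\end{proof}

\subsection{The change of variables}

\begin{proposition}\label{p:change}
For every Borel function $F:M\times\C^2(M)\to[0,\infty]$,
\begin{equation}\label{e:change}
\E\sum_{t:\,X'(t)=0}F(t,X)=\int_M\E\Big[F(t,P_tX)\,\big|\det(P_tX)''(t)\big|\Big]\,p_t(0)\dd t .
\end{equation}
\end{proposition}

The right-hand side may be computed in any charts. Indeed, $t$ is a critical point of $P_tX$, so a reparametrisation with Jacobian $J$ multiplies the determinant by $J^2$, and each of $p_t(0)$ and $\mathrm dt$ by $|J|^{-1}$.

\begin{proof}
Both sides are additive in $F$ and $M$ is compact. It is therefore enough to find, around each $t_0\in M$, an open set $U$ such that \eqref{e:change} holds whenever $F$ vanishes for $t\notin U$.

\medskip\noindent\emph{Step 1: the chart.}
Put $\xi:=X'(t_0)$, $Y:=P_{t_0}X$ and $b:=b_{t_0}$. Then $X=Y+\langle\xi,b\rangle$ on $M$, where $\xi$ is independent of $Y$ and has a bounded continuous density $q$. Since $b'(t_0)=\I$, the map $b$ is a $\C^2$ chart on a neighbourhood $U$ of $t_0$. From now on we use this chart, in which
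\[
X(t)=Y(t)+\langle\xi,t\rangle,\qquad X'(t)=Y'(t)+\xi,\qquad t\in U .
\]

\noindent\emph{Step 2: integration in $\xi$.}
A point $t\in U$ is critical for $X$ exactly when $\xi=-Y'(t)$. In that case $X$ coincides on all of $M$ with
\[
Y_t:=Y-\langle Y'(t),b\rangle .
\]
Note that $Y_t''(t)=Y''(t)$. Fix $Y$, apply \eqref{e:area} with $h=-Y'$ and $w(t)=F(t,Y_t)\,q(-Y'(t))$, and then average over $Y$. This gives
\begin{equation}\label{e:step2}
\E\sum_{t:\,X'(t)=0}F(t,X)=\int_U\E\Big[F(t,Y_t)\,|\det Y_t''(t)|\;q(-Y'(t))\Big]\dd t .
\end{equation}

\noindent\emph{Step 3: Bayes' formula.}
Fix $t\in U$ and a bounded continuous function $g$ on $\C^2(M)$. Given $Y$, the vector $X'(t)$ has density $q(\,\cdot-Y'(t))$. Moreover $X=Y_t+\langle X'(t),b\rangle$, so $P_tX=Y_t+\langle X'(t),b-b_t\rangle$. We compute the density of the measure $A\mapsto\E[g(P_tX)\ind\{X'(t)\in A\}]$ in two ways, by conditioning on $Y$ and by the independence of $P_tX$ and $X'(t)$. For almost every $x\in\R^d$, we obtain
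\[
\E\Big[g\big(Y_t+\langle x,b-b_t\rangle\big)\,q(x-Y'(t))\Big]=\E[g(P_tX)]\,p_t(x).
\]
Both sides are continuous in $x$, since $g$ and $q$ are bounded and continuous. Taking $x=0$,
\[
\E\big[g(Y_t)\,q(-Y'(t))\big]=\E[g(P_tX)]\,p_t(0).
\]
This is an equality between two finite Borel measures on $\C^2(M)$, so it holds for every Borel $g\ge0$. With $g(f)=F(t,f)\,|\det f''(t)|$, it turns \eqref{e:step2} into \eqref{e:change}.
\end{proof}

\subsection{The conditional law of the maximum}

\begin{theorem}\label{t:law}
Assume $(\mathbf A_{1\text{-}4})$. Almost surely, $t_1$ is unique and $-\infty<\lambda_2<\lambda_1$. Given $(\lambda_2,\Omega)$, the maximum $\lambda_1$ has the Lebesgue density
\begin{equation}\label{e:density}
\ell\longmapsto
\frac{\det(\ell\,\I-\Omega)\,\varphi(\ell/\sigma)}{\displaystyle\int_{\lambda_2}^{\infty}\det(u\,\I-\Omega)\,\varphi(u/\sigma)\dd u}\;\ind\{\ell\ge\lambda_2\}.
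\end{equation}
It has the same density given $(t_1,V_{t_1})$.
\end{theorem}

\begin{proof}
By scaling we may take $\sigma=1$. Define a finite measure on $\N$ by
\[
\mu(\mathrm dt,\mathrm dv):=\PP(V_t\in\mathrm dv)\,\nu(\mathrm dt),\qquad
\nu(\mathrm dt):=p_t(0)\det\Lambda(t)\dd t .
\]
Let $g\ge0$ be a Borel function on $\R\times\N$. Apply Proposition~\ref{p:change} with $F(t,f)=g(f(t),t,f-f(t)c_t)$ if $t$ maximises $f$, and $F(t,f)=0$ otherwise. On the right-hand side, $P_tX=X(t)c_t+V_t$, where $X(t)$ is standard Gaussian and independent of $V_t$. So Lemma~\ref{l:select} gives
\begin{equation}\label{e:master}
\E\sum_{t\in\argmax X}g\big(X(t),t,V_t\big)
=\int_{\N}\int_{L(t,v)}^{\infty}g(\ell,t,v)\,\det\big(\ell\,\I-R(t,v)\big)\,\varphi(\ell)\dd\ell\;\mu(\mathrm dt,\mathrm dv),
\end{equation}
where the inner integral is zero if $L(t,v)=+\infty$.

For $g=\ind\{\ell=L(t,v)\}$ the right-hand side vanishes. Hence, almost surely, every maximiser $t$ satisfies $X(t)>L(t,V_t)$. By Lemma~\ref{l:select} there is then only one maximiser, and $\lambda_2<\lambda_1$.

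The sum in \eqref{e:master} thus has a single term, and \eqref{e:master} gives the density of $(\lambda_1,t_1,V_{t_1})$ with respect to $\mathrm d\ell\otimes\mu$. Normalising in $\ell$ and using \eqref{e:LR}, we find that \eqref{e:density} is the density of $\lambda_1$ given $(t_1,V_{t_1})$. It depends on this pair only through $(\lambda_2,\Omega)$, so it is also the density given $(\lambda_2,\Omega)$.
\end{proof}

\section{The spacing test with known variance}\label{s:known}

For a symmetric $d\times d$ matrix $r$, put $G_r(\ell):=\int_\ell^\infty\det(u\,\I-r)\,\varphi(u)\dd u$.

\begin{theorem}\label{t:spacing}
Under $(\mathbf A_{1\text{-}4})$, the statistic $G_{\Omega/\sigma}(\lambda_1/\sigma)\big/G_{\Omega/\sigma}(\lambda_2/\sigma)$ is uniform on $(0,1)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:law}, the statistic is the conditional survival function of $\lambda_1$ given $(\lambda_2,\Omega)$, evaluated at $\lambda_1$. This function is continuous. The statistic is therefore conditionally uniform, hence uniform.
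\end{proof}

\section{The case of an unknown variance}\label{s:unknown}

\subsection{The variance estimator}

Suppose that $X$ has a Karhunen--Lo\`eve expansion of finite order $m$. Thus $X=\sum_{i=1}^m\zeta_ie_i$, with independent standard Gaussian variables $\zeta_i$ and linearly independent functions $e_i$. Assume that
\begin{equation}\tag{$\mathbf A_5$}
\kappa:=m-d-1\ge1 .
\end{equation}
Give the span $\mathcal E$ of the $e_i$ the Euclidean norm for which they are orthonormal, so that $X$ is a standard Gaussian vector of $\mathcal E$. Since $(X(t),X'(t))$ is non-degenerate, the subspace
\[
\mathcal E_t:=\{v\in\mathcal E:\ v(t)=0,\ v'(t)=0\}
\]
has dimension $\kappa$. The remainder $V_t$ is the orthogonal projection of $X$ onto $\mathcal E_t$, hence a standard Gaussian vector of that space. Put
\[
\hat\sigma_t:=\|\sigma V_t\|/\sqrt\kappa,\qquad \hat\sigma:=\hat\sigma_{t_1}.
\]

This is the estimator of \citet{ADD}. They define $\kappa\hat\sigma_t^2=\sigma^2w^\top\Sigma^{-1}w$, where $w$ lists the values of $X^{|t}$ at $\kappa$ points chosen so that $\Sigma=\Var[w]$ is invertible. Such points exist because evaluations span the dual of $\mathcal E_t$. Then $w=BV_t$ for a linear bijection $B:\mathcal E_t\to\R^\kappa$, so $\Sigma=BB^\top$ and $w^\top\Sigma^{-1}w=\|V_t\|^2$.

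\subsection{Exactness of the $t$-spacing test}

Let $f_{m-1}$ be the Student density with $m-1$ degrees of freedom, and put
\[
H_r(\ell):=\int_\ell^\infty\det(u\,\I-r)\,f_{m-1}\Big(u\sqrt{(m-1)/\kappa}\Big)\dd u .
\]
The Student factor is a constant multiple of $(\kappa+u^2)^{-m/2}$, so the integral converges by $(\mathbf A_5)$.

\begin{theorem}\label{t:student}
Under $(\mathbf A_{1\text{-}5})$, the statistic $H_{\Omega/\hat\sigma}(\lambda_1/\hat\sigma)\big/H_{\Omega/\hat\sigma}(\lambda_2/\hat\sigma)$ is uniform on $(0,1)$.
\end{theorem}

\begin{proof}
The statistic is scale invariant, so take $\sigma=1$. As $\mu\{v=0\}=0$, identity \eqref{e:master} shows that $\hat\sigma>0$ almost surely. Write $v=\rho\theta$ with $\rho=\|v\|/\sqrt\kappa$. The norm and the direction of a standard Gaussian vector are independent, so in these variables $\mu$ is a product
\[
\rho^{\kappa-1}e^{-\kappa\rho^2/2}\dd\rho\ \otimes\ \bar\mu(\mathrm dt,\mathrm d\theta)
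\]
for some finite measure $\bar\mu$. Both $L$ and $R$ are positively homogeneous of degree one in $v$. The substitution $\ell=\rho u$ in \eqref{e:master} therefore produces a factor $\rho^{d+1}$, and
\[
\int_0^\infty\rho^{d+1}\rho^{\kappa-1}e^{-\rho^2(\kappa+u^2)/2}\dd\rho=(\mathrm{const})\,(\kappa+u^2)^{-m/2}.
\]
Hence $(\lambda_1/\hat\sigma,\,t_1,\,V_{t_1}/\hat\sigma)$ has, with respect to $\mathrm du\otimes\bar\mu$, the density
\[
(\mathrm{const})\,\det\big(u\,\I-R(t,\theta)\big)\,(\kappa+u^2)^{-m/2}\,\ind\{u\ge L(t,\theta)\}.
\]
At $(t,\theta)=(t_1,V_{t_1}/\hat\sigma)$ we have $L=\lambda_2/\hat\sigma$ and $R=\Omega/\hat\sigma$. So the statistic is the conditional survival function of $\lambda_1/\hat\sigma$ given this pair, evaluated at $\lambda_1/\hat\sigma$. It is uniform, as in Theorem~\ref{t:spacing}.
\end{proof}

\begin{remark}
When the expansion is infinite, the path determines $\sigma$ almost surely, by the law of large numbers applied to its squared coefficients. \citet{ADD} then take $\hat\sigma=\sigma$, and the test is that of Theorem~\ref{t:spacing}.
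\end{remark}

\section{Example}\label{s:example}

The noise in tensor PCA of odd order $k$ has covariance $c(s,t)=\langle s,t\rangle^k$ on the sphere $\mathbb S^d$. Here $\Lambda_2=k\,\I$, and the chart of Step~1 is
\[
b(s)=\langle s,t_0\rangle^{k-1}\big(s-\langle s,t_0\rangle t_0\big)\in t_0^\perp
\qquad\text{on}\qquad U=\big\{s:\ \langle s,t_0\rangle>\sqrt{1-1/k}\big\}.
\]
The case $k=1$ checks the constants. Then $X(t)=\langle W,t\rangle$ with $W$ standard Gaussian in $\R^{d+1}$, so $\lambda_1=\|W\|$ and $V_t=0$. Identity \eqref{e:master} gives $\lambda_1$ the density $\mathrm{Vol}(\mathbb S^d)\,(2\pi)^{-d/2}\ell^d\varphi(\ell)$ on $(0,\infty)$, which is indeed the $\chi$ density with $d+1$ degrees of freedom.

\appendix

\section{Differentiability and measurability}\label{a:routine}

\subsubsection*{Differentiation under the expectation}
For jointly Gaussian variables, almost sure convergence implies convergence in $L^2$. Apply this to difference quotients and to derivatives along convergent sequences of points. By $(\mathbf A_1)$, the map $t\mapsto X(t)\in L^2$ is then $\C^2$, and its derivatives are the pathwise ones. So $\eta\mapsto\E[\eta X(\cdot)]$ is a bounded linear map from $L^2$ to $\C^2(M)$, and derivatives pass under the expectation. In particular, $c_t$ and the coordinates of $b_t$ belong to $\C^2(M)$ and depend continuously on $t$, the latter within a chart. The remainders \eqref{e:remainders} are therefore jointly continuous in $t$ and the path.

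\subsubsection*{Measurability}
We take the probability space to be complete. The space $\C^2(M)$ is a separable Banach space whose Borel $\sigma$-field is generated by evaluations. Hence $X$ is a random element of it, and independence can be checked on finite-dimensional marginals.

The map $R$ is Borel. The map $L$ is lower semi-continuous, since it is the supremum over $s$ of the functions equal to $v(s)/(1-c(s,t))$ on the open set $\{t\ne s\}$ and to $-\infty$ elsewhere. The set of pairs $(t,f)$ such that $t$ maximises $f$ is closed.

Finally, let $S(f):=\sum_{t:\,f'(t)=0}F(t,f)$ with $F\ge0$ Borel, and let $a\ge0$. Then $S(f)>a$ if and only if the sum over some finite set of critical points exceeds $a$. So $\{S>a\}$ is a countable union of projections of Borel subsets of the spaces $M^n\times\C^2(M)$. It is analytic, hence universally measurable \citep[Theorem~21.10]{Kechris}. The sums in Section~\ref{s:max} are thus random variables, and Tonelli's theorem applies in Step~2 to the completed law of $(Y,\xi)$. Once uniqueness is proved, $\ind\{t_1\in A\}$ is almost surely such a sum for every Borel set $A\subset M$, so $t_1$ is a random variable as well.

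\end{document}
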